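\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hy}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The sharp range of ICF in hyperbolic space]{Inverse curvature flows in hyperbolic space: the sharp range and rigidity at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E10, 35K55, 53C21}
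\keywords{inverse curvature flows, hyperbolic space, singularities, backward uniqueness}

\begin{abstract}
We study the flow $\dot x=F^{-p}\nu$ in $\Hy^{n+1}$, where $F$ is a concave curvature function with cone $\Gamma$. All admissible starshaped hypersurfaces flow for all time and become umbilic if and only if $p\le 1$ or $\Gamma$ is the positive cone. No pinching is needed. In every other case some strictly convex hypersurface becomes singular in finite time. Each long time solution is determined by its limit at infinity, and this limit is round only for geodesic spheres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gerhardt \cite{G90} and Urbas \cite{U} showed that starshaped hypersurfaces of Euclidean space become round when they expand with speed $F^{-1}$, where $F$ is a concave, $1$-homogeneous curvature function. Other powers of $F$ were treated in \cite{G14}. In hyperbolic space $\Hy^{n+1}$, $n\ge2$, the flow
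\begin{equation}\label{flow}
\dot x=F^{-p}\nu,\qquad 0<p<\infty,
\end{equation}
was investigated by Gerhardt \cite{G11} for $p=1$ and by Scheuer \cite{S1} for general $p$. If $p\le1$, every admissible starshaped hypersurface flows for all time and becomes umbilic. For $p>1$, \cite[Thm.~1.2]{S1} has two more hypotheses: the cone $\Gamma$ of $F$ must be the positive cone $\Gamma_+$, and the initial graph must have small oscillation.

Both hypotheses have since been relaxed in special situations. For $\Gamma=\Gamma_+$, Scheuer \cite{S2} removed the oscillation bound if $\ka_i\,\partial F/\partial\ka_i\ge\ep_0F$ and $p\le(1-\ep_0)^{-1}$, which forces $p\le\frac n{n-1}$. Li and Zhou \cite{LZ} treated all powers of the Gauss curvature for surfaces of positive intrinsic curvature. Kr\"oner and Scheuer \cite{KS} allowed general $F$, such as the mean curvature $H$, for horospherically convex hypersurfaces with strongly pinched curvatures. They also showed that the $H^{-p}$-flow in $\R^3$ can lose convexity. See \cite[Sec.~1]{WWZ} for an overview.

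We show that the oscillation bound is superfluous for all $F$ and $p$, and that the condition on the cone is necessary for all $F$ and $p>1$. The following terminology is needed for the statement.

\begin{defn}
Let $\Gamma\subset\R^n$ be an open, convex, symmetric cone containing $\Gamma_+=\{\ka\colon\ka_i>0\ \forall i\}$. By a \emph{curvature function} we mean a symmetric, strictly monotone, concave and $1$-homogeneous $F\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)$ with
\[
F_{|\Gamma}>0,\qquad F_{|\partial\Gamma}=0,\qquad F(1,\dots,1)=n.
\]
A hypersurface is \emph{admissible} if its principal curvatures lie in $\Gamma$. It is \emph{starshaped} if it is the graph of a smooth function $u$ over $(\Sp^n,\sigma)$ in geodesic polar coordinates around a point $o$. In this case we write $v=\langle\partial_r,\nu\rangle^{-1}$.
\end{defn}

Our main result reads as follows.

\begin{thm}\label{main}
Let $n\ge2$, $p>0$, and let $F$ be a curvature function. For a closed, connected, embedded and admissible hypersurface $M_0\subset\Hy^{n+1}$, let $(M_t)_{0\le t<T^*}$ be the maximal solution of \eqref{flow} by admissible immersions.

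\smallskip\noindent
\textup{(1)} Let $M_0=\graph u_0$ be starshaped. Then $T^*=\infty$ and all leaves are graphs in each of the following cases:
\begin{itemize}
\item[(a)] $p\le1$;
\item[(b)] $\Gamma=\Gamma_+$;
\item[(c)] $p>1$, and $v<\frac{p+1}{p-1}$ and $\sinh^2u_0\ge p-1$ on $M_0$;
\item[(d)] $M_0$ is convex and $\sinh(\max u_0)<\sqrt2\,\sinh(\min u_0)$.
\end{itemize}

\smallskip\noindent
\textup{(2)} If $p>1$ and $\Gamma\ne\Gamma_+$, there is a strictly convex $M_0$ with $T^*<\infty$. If moreover $n=2$, its principal curvatures can be taken larger than any given number.

\smallskip\noindent
\textup{(3)} Whenever $T^*=\infty$, all leaves are embedded and
\begin{equation}\label{umb}
|h^i_j-\delta^i_j|\le ce^{-\frac{2}{n^p}t}.
\end{equation}
For any centre $o$ and large $t$ we have $M_t=\graph u(t,\cdot)$, where
\begin{equation}\label{expansion}
u(t,x)=\frac t{n^p}+w\big(e^{-\frac2{n^p}t},x\big),\qquad w\in C^\infty([0,q_0]\times\Sp^n),
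\end{equation}
for some $q_0>0$. In particular, $u-\frac t{n^p}\to f:=w(0,\cdot)$ and $e^{-\frac2{n^p}t}g\to\frac14e^{2f}\sigma$ in $C^\infty$.

\smallskip\noindent
\textup{(4)} In the situation of \textup{(3)}, the function $f$ determines $M_0$. Furthermore, the following are equivalent:
\begin{itemize}
\item[(i)] $M_0$ is a geodesic sphere;
\item[(ii)] $e^{2f}\sigma$ has constant sectional curvature;
\item[(iii)] $e^{\frac2{n^p}t}\max_{M_t}|h^i_j-\frac Hn\delta^i_j|\to0$ as $t\to\infty$.
\end{itemize}
\end{thm}

Strictly convex hypersurfaces are admissible and starshaped, so the range of validity is determined exactly.

\begin{cor}
The flow \eqref{flow} exists for all time and satisfies \eqref{umb} and \eqref{expansion} for every admissible starshaped $M_0$ if and only if $p\le1$ or $\Gamma=\Gamma_+$.
\end{cor}

Long time existence in the cases (a) and (b) is due to \cite{G11,S1}, and so is convergence in case (a). What is new in case (b) is convergence without pinching. The conditions (c) and (d) do not depend on $F$. Condition (c) holds for every horospherically convex hypersurface enclosing a ball of radius $\operatorname{arsinh}\sqrt{p-1}$, see Remark \ref{hconvex}. By (2), some restriction on the size is necessary here if $n=2$.

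Hung and Wang \cite{HW} constructed particular solutions of the inverse mean curvature flow whose limit metric is not round; see \cite{LWW,P} for other speeds. By (4), \emph{every} non-spherical long time solution has this property, and none becomes umbilic faster than at the rate \eqref{umb}.

One of our tools is the Aleksandrov reflection method of Chow and Gulliver \cite{CG}. It was used in hyperbolic space in \cite{AW,WWZ,BEM}. Harvie \cite{Ha} and Bourni, Espinar and Mishra \cite{BEM} deduced from it that embedded long time solutions with $p=1$ become starshaped and converge, in $\R^{n+1}$ and $\Hy^{n+1}$ respectively. Part (2) rests on an estimate for the time which a long time solution needs to open a thin neck. Part (4) follows from backward uniqueness, once we know that the flow equation is smooth and uniformly parabolic up to $t=\infty$ in the time variable $-e^{-2t/n^p}$.

We do not claim that (c) and (d) are optimal, and for $n\ge3$ we do not know whether horospherically convex hypersurfaces can become singular. Since $F$ is concave throughout, the results of \cite{KS,LWW} on non-concave functions are not covered.

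\section{Setting and general facts}

We regard $\Hy^{n+1}$ as the upper sheet of $\{\langle X,X\rangle=-1\}$ in Minkowski space. In polar coordinates around $o$ the metric is $\bar g=dr^2+\sinh^2r\,\sigma$. A hypersurface $M$ has outward normal $\nu$, metric $g$, connection $\nabla$, and second fundamental form $h$, which is positive on spheres. Set
\[
u=r_{|M},\qquad \eta=\cosh u,\qquad s=\sinh u\,\langle\partial_r,\nu\rangle .
\]
Then $s_{;i}=h^k_i\eta_{;k}$, where the semicolon refers to $\nabla$. On a graph we have
\begin{gather}
v=\frac{\sinh u}{s}=\sqrt{1+\frac{|Du|^2}{\sinh^2u}},\qquad |\nabla u|^2=1-v^{-2},\label{v}\\
u_{;ij}=\coth u\,(g_{ij}-u_iu_j)-v^{-1}h_{ij},\label{hess}\\
h^i_j=\frac{\coth u}{v}\Big(\delta^i_j+\frac{u^iu_j}{v^2\sinh^2u}\Big)-\frac1{v\sinh^2u}\Big(\sigma^{ik}-\frac{u^iu^k}{v^2\sinh^2u}\Big)u_{kj}.\label{graphh}
\end{gather}
Here $D$, as well as all derivatives and raised indices of $u$ in \eqref{graphh}, refer to $\sigma$. For graphs, \eqref{flow} is equivalent to
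\begin{equation}\label{scalar}
\partial_tu=vF^{-p}.
\end{equation}

We use the following standard properties of $F$, cf.\ \cite[Ch.~2]{G06} and \cite[Sec.~4]{G11}. With $F_i=\partial F/\partial\ka_i$ there hold $\sum F_i\ka_i=F$, $\sum F_i\ge n$ and $F\le H$. In particular admissible hypersurfaces have $H>0$. If $\ka_i\le\ka_j$, then $F_i\ge F_j$. At a diagonal matrix and for symmetric $\xi$,
\begin{equation}\label{concave}
F^{kl,rs}\xi_{kl}\xi_{rs}\le\sum_{\ka_k\ne\ka_l}\frac{F_k-F_l}{\ka_k-\ka_l}\,\xi_{kl}^2 .
\end{equation}

Short time existence and uniqueness are proved in \cite[Sec.~2.5--2.6]{G06}. Put $S=F^{-p}$, $\Phi=-S$ and
\[
a^{ij}=pF^{-p-1}F^{ij},\quad \Lo=\partial_t-a^{ij}\nabla_i\nabla_j,\quad A=a^{ij}g_{ij},\quad Q=a^{ij}h_{ik}h^k_j .
\]
In an orthonormal principal frame we write $a_i=a^{ii}$, so that $\sum a_i\ka_i=pS$. Along \eqref{flow} we have, cf.\ \cite[Ch.~2]{G06} and \cite[Sec.~3]{S1},
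\begin{align}
\Lo S&=(Q-A)S,\label{evS}\\
\Lo\eta&=(p+1)Ss-A\eta,\label{eveta}\\
\Lo s&=Qs-(p-1)S\eta,\label{evs}\\
\Lo h^i_j&=(Q+A)h^i_j-(p+1)Sh^i_kh^k_j-(p-1)S\delta^i_j+\Phi^{kl,rs}h_{kl;j}{h_{rs;}}^i.\label{evh}
\end{align}

Let $\Omega_0$ be the open domain bounded by $M_0$. If the leaves are embedded for $0\le t\le T$, they bound increasing open domains $\Omega_t$ and foliate $\bar\Omega_T\setminus\Omega_0$. The \emph{arrival time} $\tau$, defined by $\tau=t$ on $M_t$, is smooth there and satisfies
\begin{equation}\label{arrival}
\bar\nabla\tau=F^p\nu .
\end{equation}
We extend it by $0$ to $\Omega_0$ and by $T$ outside $\Omega_T$.

The letter $c$ denotes positive constants independent of $t$.

\section{Long time existence}

\subsection*{$C^0$-estimates}

Geodesic spheres of radius $\Theta(t)$ solve \eqref{flow} if
\begin{equation}\label{spheres}
\dot\Theta=n^{-p}\tanh^p\Theta .
\end{equation}
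Such a $\Theta$ grows at least linearly, and $n^{-p}-\dot\Theta=O(e^{-2\Theta})$. Hence $\Theta-t/n^p$ has a finite limit. Comparison with spheres gives the following, cf.\ \cite[Sec.~3]{S1}.

\begin{lem}\label{C0}
As long as the leaves are graphs, $u\ge\min u_0$ and $|u-t/n^p|\le c$.
\end{lem}

\subsection*{$C^1$-estimates}

Let $E$ be an open half-space bounded by a totally geodesic hyperplane, and let $X\mapsto X^*$ be the reflection in $\partial E$. Call $E$ \emph{reflecting} if $(\bar\Omega_0\cap E)^*\subset\bar\Omega_0$. This holds trivially if $E\cap\bar\Omega_0=\emptyset$. The next lemma is the principle of \cite{CG}, see also \cite{BEM}. We include a short proof for our flows.

\begin{lem}\label{reflection}
Let the leaves be embedded for $0\le t\le T$ and let $E$ be reflecting. Then $\tau(X^*)\le\tau(X)$ for all $X\in E$.
\end{lem}

\begin{proof}
Otherwise $\tau(X^*)-\lambda\tau(X)$ is positive somewhere in $E$ for some $\lambda>1$. This function is non-positive on $\partial E$, on $\bar\Omega_0\cap E$ and outside $\Omega_T$. So it attains its maximum over $\bar E$ at a point $X\in E$ with
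\[
0<t:=\tau(X)<t':=\tau(X^*)\le T.
\]
For $Y$ near $X$ we have
\begin{equation}\label{refl1}
\tau(Y^*)-t'\le\lambda(\tau(Y)-t).
\end{equation}
Thus $\Omega_t\subset(\Omega_{t'})^*$ near $X$, while $X\notin(\Omega_{t'})^*$. Hence $M_t$ touches $(M_{t'})^*$ at $X$ from the inside, and $F(X)\ge F(X^*)$. Differentiating \eqref{refl1} along the common inner normal and using \eqref{arrival} gives $F(X^*)^p\ge\lambda F(X)^p$, a contradiction.
\end{proof}

\begin{cor}\label{angle}
Let the leaves be embedded for $0\le t\le T$ and let $\rho\ge0$. Suppose that every half-space $E$ with $\dist(o,E)>\rho$ is reflecting. Then, for $0<t<T$ and at all points of $M_t$ with $u>\rho$,
\[
s>0\qquad\text{and}\qquad|\nabla u|\le\frac{\sinh\rho}{\sinh u}.
\]
\end{cor}

\begin{proof}
Let $X$ be such a point and define $\alpha\in[0,\frac\pi2)$ by $\sin\alpha=\sinh\rho/\sinh u$. Let $e$ be a unit vector at $X$ with $\langle e,\partial_r\rangle>\sin\alpha$. The half-space $E$ with $X\in\partial E$ and inner normal $e$ satisfies
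\[
\sinh\dist(o,E)=\sinh u\,\langle e,\partial_r\rangle>\sinh\rho .
\]
Lemma \ref{reflection} gives $\langle\nu,e\rangle\ge0$. Since this holds for all such $e$, the angle between $\nu$ and $\partial_r$ is at most $\alpha$.
\end{proof}

The hypothesis of Corollary \ref{angle} is a hyperbolic version of the $\rho$-reflection property of Feldman and Kim \cite{FK}. For convex domains it can be checked explicitly.

\begin{lem}\label{convexrefl}
Let $\Omega_0$ be convex and $B_{r_-}(o)\subset\Omega_0\subset B_{r_+}(o)$. Define $\rho\ge0$ by $\sinh^2\rho=\sinh^2r_+-\sinh^2r_-$. Then every $E$ with $\dist(o,E)>\rho$ is reflecting.
\end{lem}

\begin{proof}
Suppose $o\notin\bar E$, $X\in\bar\Omega_0\cap E$ and $X^*\notin\bar\Omega_0$. Parametrize the geodesic $\gamma$ through $X$ and $X^*$ by arclength, such that $\cosh r(\gamma(y))=\cosh m\cosh y$ for some $m\ge0$, and $X=\gamma(a)$, $X^*=\gamma(b)$ with $a>b$. Since $r(X)>r(X^*)$, we have $a>|b|$. Moreover,
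\[
\sinh\dist(o,E)=\cosh m\,\sinh\tfrac{a+b}2 .
\]
Let $b_-=\max(-b,0)$. By convexity, $\gamma((-\infty,b])$ misses $\bar\Omega_0$, and this ray contains $\gamma(-b_-)$. Hence $\cosh m\cosh b_-\ge\cosh r_-$. Also $\cosh m\cosh a\le\cosh r_+$. Since $\frac{a+b}2\le a-b_-$, we obtain
\begin{align*}
\sinh^2\dist(o,E)&\le\cosh^2m\,\sinh(a-b_-)\sinh(a+b_-)\\
&=\cosh^2m\,(\cosh^2a-\cosh^2b_-)\le\sinh^2\rho .\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{C1}
In each of the cases \textup{(a)--(d)} of Theorem \ref{main}, the leaves are graphs for all $t<T^*$, and $v\le c$.
\end{prop}

\begin{proof}
It suffices to bound $v$ uniformly as long as the leaves are graphs.

In case (b) the leaves are strictly convex. At a minimum of $s$ the relation $s_{;i}=h^k_i\eta_{;k}$ gives $\nabla u=0$. Hence $s\ge\sinh(\min u)$, and $v\le c$ by \eqref{v} and Lemma \ref{C0}.

In case (d), Lemma \ref{convexrefl} applies with $\rho<\min u_0$. Corollary \ref{angle} gives $|\nabla u|\le\sinh\rho/\sinh(\min u_0)<1$.

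For (a) and (c) we refine a computation from \cite{S2}. Put
\[
k=\coth u,\qquad B=\frac1p\Big(\frac{p+1}v+(p-1)v\Big).
\]
From \eqref{eveta} and \eqref{evs} we get
\begin{align*}
\Lo\log\sinh u&=(p+1)Skv^{-1}-Ak^2+(2k^2-1)a^{ij}u_iu_j,\\
\Lo\log s&=Q-(p-1)Skv+a^{ij}(\log s)_i(\log s)_j .
\end{align*}
Consider a spatial maximum of $v$ with $v>1$. There $(\log s)_i=ku_i$, so
\begin{equation}\label{evv}
\Lo\log v=-Q-Ak^2+pSBk+(k^2-1)a^{ij}u_iu_j .
\end{equation}
If $B\le0$, this is negative. So let $B>0$. The relation $(\log s)_i=ku_i$ says that $\nabla u$ is a principal direction with curvature $k/v$. Give it the index $1$. Inserting $pS=\sum a_i\ka_i$ and $u_1^2=1-v^{-2}$ into \eqref{evv} yields
\[
\Lo\log v=a_1(1-v^{-2})\Big(\frac{p-1}pk^2-1\Big)-\sum_{i\ge2}a_i(\ka_i^2-Bk\ka_i+k^2).
\]
The first term is non-positive if $\sinh^2u\ge p-1$, which holds by Lemma \ref{C0}. The sum is non-negative if $B\le2$, that is, if $(p-1)v\le p+1$. Hence $\max v$ does not increase in the cases (a) and (c).
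\end{proof}

\begin{rem}\label{hconvex}
Let $p>1$, and let $M_0$ have $\ka_i\ge1$ and enclose $B_{r}(o)$, where $\sinh^2r\ge p-1$. The tangent horoball $\{Y\colon-\langle Y,X-\nu\rangle\le1\}$ at $X\in M_0$ contains $B_r(o)$, which means $\eta-s\le e^{-r}$. Hence
\[
v^{-1}\ge\frac{\cosh u-e^{-r}}{\sinh u}\ge\sqrt{1-e^{-2r}}.
\]
As $e^{2r}\ge\cosh^2r\ge p$, we get $v^2\le\frac p{p-1}$, so (c) holds.
\end{rem}

\subsection*{Curvature estimates and long time existence}

The test functions in the next proof are essentially those of \cite{G11,S1}. We need the result for every cone and every $p$, so we give the details.

\begin{prop}\label{C2}
Let $p>0$ and $\Gamma$ be arbitrary. Suppose that the leaves are graphs with $v\le v_0$ on $[0,T^*)$. Then the principal curvatures stay in a compact subset of $\Gamma$, $T^*=\infty$, and $|\nabla h|\le c$.
\end{prop}

\begin{proof}
Let $\tilde s=e^{-t/n^p}s$. By Lemma \ref{C0} we have $2\theta\le\tilde s\le c$ for some $\theta>0$, and $\eta/s\le c$.

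(i) At a maximum of $\log(S/\tilde s)$ over $[0,T]\times M$ attained at a positive time, \eqref{evS} and \eqref{evs} give
\[
0\le-A+(p-1)S\eta/s+n^{-p}\le-pnF^{-p-1}+cF^{-p}+n^{-p}.
\]
So $F\ge c^{-1}$ at this point, and therefore everywhere.

(ii) Let $\ka=\ka_n$ be the largest principal curvature, $\lambda=\max(2,v_0^2)$, and
\[
W=\log\ka-\log(\tilde s-\theta)+\lambda\log(e^{-t/n^p}\eta).
\]
The last two terms are bounded. Consider a maximum of $W$ over $[0,T]\times M$ attained at a positive time, and assume that $\ka$ is large there. As usual we choose an orthonormal principal frame and replace $\ka$ by $h^n_n$, cf.\ \cite[Prop.~3.11]{S1}.

Denote the gradients of $\log\ka$, $\log(\tilde s-\theta)$ and $\log\eta$ by $\alpha_i$, $\beta_i$ and $\gamma_i$. Then
\[
\alpha_i=\beta_i-\lambda\gamma_i,\qquad|\beta_i|\le c|\ka_i|,\qquad\gamma_i^2\le1-v_0^{-2}.
\]
In particular $A-\lambda A+\lambda\sum a_i\gamma_i^2\le0$. The quotient $m=\tilde s/(\tilde s-\theta)$ lies in $[1+\ep,2]$ for a fixed $\ep>0$, so $(m-\lambda)n^{-p}\le0$. Now \eqref{eveta}--\eqref{evh}, \eqref{concave}, the concavity of $F\mapsto-F^{-p}$ and the Codazzi equation give
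\begin{equation}\label{W}
0\le-\ep Q+S\big(c-(p+1)\ka\big)+\sum_iJ_i,
\end{equation}
where
\[
J_i=a_i(\alpha_i^2-\beta_i^2)-\frac{2\ka}{\ka-\ka_i}(a_i-a_n)\alpha_i^2,
\]
and the last term is omitted if $\ka_i=\ka$.

We have $\alpha_i^2-\beta_i^2\le c(1+|\ka_i|)$. Hence there is a constant $K$ such that $J_i\le\frac\ep2a_i\ka_i^2$ whenever $|\ka_i|\ge K$. If $|\ka_i|<K<\ka$, then $\frac{2\ka}{\ka-\ka_i}\ge1$, so $J_i\le a_n\alpha_i^2\le ca_n$. For large $\ka$ we conclude
\[
\sum_iJ_i\le\tfrac\ep2Q+nca_n\le\ep Q.
\]
Then \eqref{W} gives $\ka\le c$. Thus $W\le c$, and $\ka_n\le c$ everywhere.

(iii) Since $H\ge F\ge c^{-1}$, $\ka_i\le c$ and $F_{|\partial\Gamma}=0$, the curvatures stay in a compact subset of $\Gamma$. Given $t_0$, dilate normal coordinates on $\Sp^n$ by the factor $e^{t_0/n^p}$. By \eqref{graphh}, the function $u-t_0/n^p$ is then bounded in $C^2$ on a unit parabolic cylinder at time $t_0$. There it solves \eqref{scalar}, which is uniformly parabolic and convex in the second derivatives, with structure constants independent of $t_0$. The estimates of Krylov \cite{K} and Schauder bound all higher derivatives uniformly. Hence $T^*=\infty$ and $|\nabla h|\le c$.
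\end{proof}

Propositions \ref{C1} and \ref{C2} prove Theorem \ref{main}~(1).

\section{Decay estimates in $C^1$ and $C^2$}

In this section and the next, $M_0$ is any closed, connected, embedded and admissible hypersurface with $T^*=\infty$.

\subsection*{Decay of the gradient}

\begin{lem}\label{embedded}
The map $x\colon[0,\infty)\times M\to\Hy^{n+1}\setminus\Omega_0$ is a diffeomorphism.
\end{lem}

\begin{proof}
Since the speed is positive, $x$ is a local diffeomorphism. Gluing $[0,\infty)\times M$ to $\bar\Omega_0$ along $M_0$ gives a connected manifold $N$ and a local diffeomorphism $\pi\colon N\to\Hy^{n+1}$. Equip $N$ with the metric $\pi^*\bar g$. It suffices to show that $N$ is complete, for then $\pi$ is a covering and hence bijective.

Fix $Y\in\Omega_0$. Let $N_t=\bar\Omega_0\cup([0,t]\times M)$ and $d(t)=\dist_N(Y,\partial N_t)$. The map $\exp_Y$ is defined on the closed ball of radius $d(t)$, and $\pi\circ\exp_Y$ is an embedding. So the image is a hyperbolic ball, which touches $\partial N_t$ from the inside. At a touching point $\ka_i\le\coth d(t)$, and hence $S\ge n^{-p}\tanh^pd(t)$.

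Let $\dot\rho=\frac12n^{-p}\tanh^p\rho$ with $0<\rho(0)<d(0)$. Suppose there is a first time with $d=\rho$. The touching point then moves radially with speed $S>\dot\rho$, so $d<\rho$ slightly earlier, which is absurd. Thus $d(t)>\rho(t)\to\infty$. Every bounded subset of $N$ therefore lies in one of the compact sets $N_t$.
\end{proof}

\begin{prop}\label{graddecay}
For any centre $o$ there is $t_0$ such that the leaves $M_t$, $t\ge t_0$, are graphs with
\[
|u-t/n^p|\le c,\qquad|\nabla u|\le ce^{-\frac t{n^p}},\qquad|Du|\le c .
\]
The principal curvatures stay in a compact subset of $\Gamma$, and $|\nabla h|\le c$.
\end{prop}

\begin{proof}
Choose $\rho$ with $\bar\Omega_0\subset B_\rho(o)$. By Lemma \ref{embedded} there is $t_0>0$ with $\bar B_{2\rho}(o)\subset\Omega_{t_0}$. For $t\ge t_0$, Corollary \ref{angle} gives $s>0$ and
\[
|\nabla u|\le\frac{\sinh\rho}{\sinh u}\le\frac12 .
\]
Each ray from $o$ crosses $M_t$ transversally and only outwards, so $M_t$ is a graph. Now apply Lemma \ref{C0} and Proposition \ref{C2} from time $t_0$ on, and note that $|Du|=v\sinh u\,|\nabla u|$.
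\end{proof}

\subsection*{Optimal decay of the curvature}

\begin{thm}\label{curvdecay}
The estimate \eqref{umb} holds, and $|D^2u|\le c$ for $t\ge t_0$.
\end{thm}

\begin{proof}
By \eqref{hess} and Proposition \ref{graddecay}, $\nabla^3u$ is bounded. Apply Landau's inequality $\sup|\phi''|^2\le4\sup|\phi'|\sup|\phi'''|$ to $u$ along the complete geodesics of $M_t$. This gives $|\nabla^2u|\le ce^{-t/(2n^p)}$. By \eqref{hess}, the tensor $b^i_j=h^i_j-\delta^i_j$ satisfies
\begin{equation}\label{bfirst}
|b|\le ce^{-\frac t{2n^p}}.
\end{equation}

We improve the rate as in \cite[Thm.~4.4]{S1}. From \eqref{evh},
\begin{align*}
\Lo\tfrac12|b|^2={}&a^{kl}b_{kr}b^r_l\,(\tr b+|b|^2)-2S|b|^2-(p+1)S\tr b^3\\
&+b^{ij}\Phi^{kl,rs}h_{kl;i}h_{rs;j}-a^{kl}b^i_{j;k}b^j_{i;l}.
\end{align*}
The second line is non-positive for large $t$, by \eqref{bfirst} and uniform ellipticity. Since $|S-n^{-p}|\le c|b|$, we obtain
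\[
\Lo|b|^2\le\Big(-\frac4{n^p}+ce^{-\frac t{2n^p}}\Big)|b|^2
\]
for large $t$. The maximum principle gives \eqref{umb}. Finally, $v-1$, $\coth u-1$ and $\sinh^{-2}u\,|Du|^2$ are all $O(e^{-2t/n^p})$. So \eqref{graphh} and \eqref{umb} give $|D^2u|\le c$.
\end{proof}

\section{Higher order estimates and the limit at infinity}

\subsection*{Regularity at infinity}

Set $q=e^{-2t/n^p}$ and $w(q,x)=u(t,x)-t/n^p$. By the previous section, $w(q,\cdot)$ is bounded in $C^2(\Sp^n)$ as $q\to0$.

\begin{thm}\label{smooth}
For some $q_0>0$, the function $w$ extends smoothly to $[0,q_0]\times\Sp^n$. With $f=w(0,\cdot)$ we have
\begin{equation}\label{limit}
\lim_{t\to\infty}e^{\frac2{n^p}t}(h^i_j-\delta^i_j)=4e^{-2f}\Big(-f^i_j+f^if_j+\tfrac12(1-|Df|^2)\delta^i_j\Big).
\end{equation}
\end{thm}

\begin{proof}
We have
\[
\frac1{\sinh^2u}=\frac{4qe^{-2w}}{(1-qe^{-2w})^2},\qquad\coth u=\frac{1+qe^{-2w}}{1-qe^{-2w}} .
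\]
Fix a large ball $\mathcal B$ of $2$-jets $(w,Dw,D^2w)$ containing those of our solution. By \eqref{v} and \eqref{graphh}, the quantities $v$, $\sinh^{-2}u\,g_{ij}$ and $h^i_j$ are smooth functions on $[0,q_1]\times\mathcal B$ for small $q_1$. They satisfy $v=1+O(q)$ and
\begin{equation}\label{hq}
h^i_j=\delta^i_j+4qe^{-2w}\Big(-w^i_j+w^iw_j+\tfrac12(1-|Dw|^2)\delta^i_j\Big)+O(q^2).
\end{equation}
Since $\partial_t=-\frac2{n^p}q\,\partial_q$, equation \eqref{scalar} becomes
\begin{equation}\label{qflow}
-\partial_qw=G(q,w,Dw,D^2w):=\frac{n^pvF^{-p}-1}{2q}.
\end{equation}
The numerator is smooth and vanishes at $q=0$. Hence $G$ is smooth on $[0,q_1]\times\mathcal B$, after decreasing $q_1$ if necessary. It is convex in $D^2w$, because $h^i_j$ is affine in $D^2w$ and $F^{-p}$ is convex. By \eqref{hq},
\[
\frac{\partial G}{\partial w_{ij}}\Big|_{q=0}=\frac{2p}ne^{-2w}\sigma^{ij}.
\]
So for small $q_1$, \eqref{qflow} is uniformly parabolic in the time variable $-q$, up to and including $q=0$. The interior estimates of Krylov and Schauder only involve earlier times. They bound all derivatives of $w$ on $(0,q_1/2]\times\Sp^n$, which gives the smooth extension. Then \eqref{limit} follows from \eqref{hq}.
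\end{proof}

As $g_{ij}=u_iu_j+\sinh^2u\,\sigma_{ij}$, the proof of Theorem \ref{main}~(3) is complete.

\subsection*{Rigidity}

We use the backward uniqueness theorem of Lions and Malgrange \cite{LM} in the following form. Let $z$ be a smooth solution of a linear, uniformly parabolic second order equation with smooth coefficients on $[t_1,t_2]\times M$, where $M$ is closed. If $z(t_2,\cdot)=0$, then $z\equiv0$.

\begin{lem}\label{unique}
Let $(\hat M_t)_{t>t_-}$ be a second embedded solution, with the same limit $f$ with respect to $o$. Then $\hat M_t=M_t$ for all $t>\max(t_-,0)$.
\end{lem}

\begin{proof}
Both $w$ and $\hat w$ solve \eqref{qflow} and are smooth up to $q=0$. Their difference thus solves a linear, uniformly parabolic equation with smooth coefficients for small $q\ge0$. It vanishes at the final time $q=0$. Hence $\hat M_t=M_t$ for large $t$.

Let $t_1$ be the infimum of the times after which the flows agree, and suppose $t_1>\max(t_-,0)$. For $t$ near $t_1$, both leaves are normal graphs of small functions over $M_{t_1}=\hat M_{t_1}$. These functions solve the same parabolic equation. Backward uniqueness for their difference contradicts the choice of $t_1$.
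\end{proof}

\begin{proof}[Proof of Theorem \ref{main}~\textup{(4)}]
By Lemma \ref{unique}, $f$ determines $M_0$. Consider the condition
\begin{equation}\label{round}
e^{-f}=a+\langle y,x\rangle\qquad\text{for some }a\in\R,\ y\in\R^{n+1},\ a>|y|.
\end{equation}
By Liouville's theorem on conformal diffeomorphisms of $\Sp^n$, it is equivalent to (ii). As in \cite{HW}, the trace-free part of \eqref{limit} is that of $4e^{-f}D^2e^{-f}$. On $\Sp^n$, $n\ge2$, a function has pure trace Hessian exactly if it is the restriction of an affine function. So \eqref{round} is also equivalent to (iii). Clearly (i) implies (iii).

Now assume \eqref{round}. Consider spheres of radius $\Theta(t)$ around the point at distance $d$ from $o$ in direction $e\in\Sp^n$. Their graph functions satisfy
\[
\cosh\hat u\cosh d-\sinh\hat u\sinh d\,\langle e,x\rangle=\cosh\Theta .
\]
If $\Theta$ solves \eqref{spheres} and $\Theta-t/n^p\to\Theta_\infty$, their limit is given by
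\[
e^{-\hat f}=e^{-\Theta_\infty}(\cosh d-\sinh d\,\langle e,x\rangle).
\]
A translation in time produces any value of $\Theta_\infty$, so we can arrange $\hat f=f$. The spherical solution exists on a maximal interval $(t_-,\infty)$, and $\Theta\to0$ as $t\to t_-$. By Lemma \ref{unique} it agrees with $M_t$ for $t>\max(t_-,0)$. Since $\Omega_t\supset\Omega_0$, we must have $t_-<0$. Hence $M_0$ is a sphere.
\end{proof}

\section{Finite time singularities}

Throughout this section, $p>1$ and $\Gamma\ne\Gamma_+$. Then $\Gamma$ contains a vector with a negative entry. Since $\Gamma+\bar\Gamma_+\subset\Gamma$, there is $\mu\in(0,1]$ with
\begin{equation}\label{mu}
(-\mu',1,\dots,1)\in\Gamma\qquad\forall\,\mu'\le2\mu .
\end{equation}
We use Fermi coordinates $(z,y)\in\R\times\R^n$, $y=\varrho\omega$, $\omega\in\Sp^{n-1}$, around a geodesic through $o$:
\[
X=(X^0,X^1,X')=(\cosh\varrho\cosh z,\ \cosh\varrho\sinh z,\ \sinh\varrho\,\omega).
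\]
The metric is $\bar g=d\varrho^2+\cosh^2\varrho\,dz^2+\sinh^2\varrho\,d\omega^2$. In the dilated coordinates $\ep^{-1}(z,y)$, the metric $\ep^{-2}\bar g$ converges smoothly to the Euclidean metric as $\ep\to0$. The convergence is uniform wherever the dilated $y$ is bounded. The set
\[
\mathcal C_\ell=\{|X'|<\ell X^0\}=\{\tanh\varrho<\ell\cosh z\}
\]
is convex, since it is a cylinder in the Klein model.

\subsection*{Thin necks}

A long time solution foliates the exterior of $\Omega_0$ by mean convex hypersurfaces, which restricts its shape near a neck. For the inverse mean curvature flow, a related obstruction appears in \cite{Ha}. We combine this restriction with a barrier that exists only because of \eqref{mu}.

\begin{lem}\label{neck}
There are positive constants $Z$, $c_0$, $\ell_0$, depending only on $F$ and $p$, with the following property. Let $0<\ell\le\ell_0$, $t_0\ge0$ and $T^*=\infty$. Assume that
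\begin{itemize}
\item[(i)] $\bar\Omega_0\subset\mathcal C_\ell$, and $\Omega_0$ is invariant under $(z,y)\mapsto(-z,Oy)$ for some $O\in O(n)$;
\item[(ii)] $\Omega_{t_0}\cap\{|z|\le Z\ell\}\subset\{\varrho<2\ell\}$.
\end{itemize}
Then $\tau\ge t_0+c_0\ell^{1-p}$ at some point with $z=0$ and $\varrho=3\ell$.
\end{lem}

\begin{proof}
By Lemma \ref{embedded}, $\tau$ is defined on all of $\Hy^{n+1}$. By uniqueness it has the symmetry in (i). Let $\psi$ solve
\[
\psi\psi''=\mu(1+\psi'^2),\qquad\psi(0)=2,\quad\psi'(0)=0 .
\]
Then $1+\psi'^2=(\psi/2)^{2\mu}$. Hence $\psi$ is defined on $\R$, even and convex, and $\psi'\to\infty$ as $z\to\infty$. Fix $Z\ge1$ with
\[
R:=\psi(Z)-3\ge2nZ .
\]

\emph{Step 1: monotonicity.} Let $X=(z,\varrho,\omega)$ and $Y=(z,\varrho',\omega')$, where $|z|\le Z\ell$ and $\varrho>\varrho'\ge2\ell$. For $V\in\mathcal C_\ell$,
\[
\langle V,Y-X\rangle\ge V^0\Big((\cosh\varrho-\cosh\varrho')e^{-|z|}-\ell\,|\sinh\varrho\,\omega-\sinh\varrho'\,\omega'|\Big).
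\]
The right-hand side is positive in either of the following cases:
\begin{itemize}
\item $\omega=\omega'$ and $\tanh\frac{\varrho+\varrho'}2>\ell e^{Z\ell}$;
\item $\tanh\frac{\varrho-\varrho'}2>\ell e^{Z\ell}$.
\end{itemize}
In these cases the half-space of points closer to $X$ than to $Y$ misses $\bar\Omega_0$, and Lemma \ref{reflection} gives $\tau(Y)\le\tau(X)$.

From now on we measure $z$ and $\varrho$ in units of $\ell$, and take $\ell_0$ small. The region $\{|z|\le Z,\ \varrho\ge2\}$ misses $\bar\Omega_0$, and we have shown that in this region
\begin{equation}\label{mono}
\partial_\varrho\tau\ge0,\qquad\tau(z,\varrho',\omega')\le\tau(z,\varrho,\omega)\quad\text{if }\varrho\ge\varrho'+3 .
\end{equation}

\emph{Step 2: a half torus.} Let $\Sigma=\{\varrho=R-\sqrt{Z^2-z^2},\ |z|\le Z\}$, oriented by the normal pointing away from the axis. Its Euclidean mean curvature is at most
\[
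-\frac1Z+\frac{n-1}{R-Z}<0 .
\]
So its hyperbolic mean curvature is negative as well, if $\ell_0$ is small.

Suppose that $\tau_{|\Sigma}$ has an interior maximum. There $\bar\nabla\tau$ is normal to $\Sigma$, and it points away from the axis by \eqref{mono}. Thus $\Sigma$ touches a leaf from the inside with the same normal. This is impossible, because the leaf has $H>0$. So the maximum is attained on $\partial\Sigma$.

Put $t_1=\max_\omega\tau(0,3,\omega)$. Using $R-Z\ge3$, \eqref{mono} and the symmetry of $\tau$, we get
\[
t_1\le\max_\omega\tau(0,R-Z,\omega)\le\max_\omega\tau(Z,R,\omega)=\max_\omega\tau(-Z,R,\omega).
\]
Another application of \eqref{mono} gives
\begin{equation}\label{side}
\tau\ge t_1\qquad\text{on }\{|z|=Z,\ \varrho\ge\psi(Z)\}.
\end{equation}

\emph{Step 3: the barrier.} Let $\beta=\varrho-\psi(z)$ and $U=\{|z|\le Z,\ 0\le\beta\le1\}$. In $U$, the level sets of $\beta$ have Euclidean principal curvatures
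\[
\frac1{\varrho\sqrt{1+\psi'^2}}\Big(-\frac{\mu\varrho}\psi,1,\dots,1\Big).
\]
Since $\varrho/\psi\le\frac32$, these lie in a compact subset of $\Gamma$ by \eqref{mu}. For small $\ell_0$ the level sets are therefore admissible with respect to $\bar g$, with
\[
F\ge c_1/\ell,\qquad|\bar\nabla\beta|\le c_2/\ell,
\]
where $c_1$ and $c_2$ depend only on $F$. Put $c_0=c_1^p/(2c_2)$ and $\Lambda=c_0\ell^{1-p}$.

Suppose that $t_1<t_0+\Lambda$. The function $\tau-\Lambda\beta$ satisfies:
\begin{itemize}
\item it is at least $t_0$ on $U\cap\{\beta=0\}$, by (ii);
\item it is at least $t_1-\Lambda$ on $U\cap\{|z|=Z\}$, by \eqref{side};
\item it is at most $t_1-\Lambda<t_0$ on $\{z=0,\ \beta=1\}$.
\end{itemize}
Hence its minimum over $U$ is attained at some point with $|z|<Z$ and $0<\beta\le1$. There $\bar\nabla\tau=\theta\bar\nabla\beta$ with $\theta=\partial_\varrho\tau\le\Lambda$. By \eqref{mono} and \eqref{arrival} we have $\theta>0$. The leaf through this point touches the level set of $\beta$ from the inside, so it has $F\ge c_1/\ell$. Then \eqref{arrival} gives
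\[
(c_1/\ell)^p\le|\bar\nabla\tau|\le\Lambda c_2/\ell=\tfrac12(c_1/\ell)^p,
\]
a contradiction.
\end{proof}

\subsection*{Strictly convex examples}

We use the standard fact that a compact convex set can be approximated from the outside by smooth convex bodies with positive principal curvatures and the same orthogonal symmetries. The Klein model transfers this to $\Hy^{n+1}$.

\begin{thm}\label{ex1}
There is a strictly convex $M_0\subset\Hy^{n+1}$ with $T^*<\infty$.
\end{thm}

\begin{proof}
Let $L$ be large, and let $B_\pm$ be the closed unit balls centred at $(z,y)=(\pm L,0)$. On them $|X'|\le\sinh1$ and $X^0\ge\cosh(L-1)$. So they lie in $\mathcal C_\ell$ with $\ell=7e^{-L}$, and so does their convex hull. Choose a smooth, strictly convex domain $\Omega_0$, symmetric under $z\mapsto-z$, with
\[
B_+\cup B_-\subset\Omega_0,\qquad\bar\Omega_0\subset\mathcal C_\ell .
\]
Suppose that $T^*=\infty$. Comparison with the spherical solution starting from $\partial B_+$ gives $\tau\le n^pL+c$ on $B_1(o)$, with $c$ independent of $L$. For large $L$, Lemma \ref{neck} applies with $t_0=0$ and yields
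\[
c_0\,7^{1-p}e^{(p-1)L}\le n^pL+c .
\]
Since $p>1$, this fails for large $L$.
\end{proof}

\subsection*{Horospherically convex examples}

For surfaces we use a thin convex rod whose middle cross-section is round and whose other cross-sections are not. The latter expand faster, so a neck forms.

\begin{thm}\label{ex2}
Let $n=2$ and $k_0>0$. There is $M_0\subset\Hy^3$ with $\ka_i>k_0$ and $T^*<\infty$.
\end{thm}

\begin{proof}
\emph{Step 1: plane curves.} Let $c_*=F(0,1)$, which is positive by \eqref{mu}. For $|\zeta|\le\frac14$, let $K_\zeta\subset\R^2$ be the strictly convex body with support function $1+\zeta\cos2\theta$. Let $K_\zeta(t)$ be its evolution with outward speed $(c_*k)^{-p}$, where $k$ is the curvature. By Chow and Tsai \cite{CT}, the solution is smooth and strictly convex on a maximal interval $[0,T(\zeta))$, and the bodies exhaust $\R^2$ as $t\to T(\zeta)$. It depends smoothly on $\zeta$. Comparison with discs shows that $T(\zeta)$ is finite and bounded below by a positive constant.

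The mean value $m(t)$ of the support function equals the mean value of $1/k$ with respect to $\theta$. Jensen's inequality gives
\[
\dot m\ge c_*^{-p}m^p,\qquad m(0)=1 .
\]
Equality holds for $\zeta=0$, and the inequality is initially strict for $\zeta\ne0$. Hence
\[
0<T_1:=\inf_{|\zeta|<1/4}T(\zeta)<T(0).
\]
Fix $R_0\ge3$ larger than the radius of the disc $K_0(T_1)$. With $c_0$ from Lemma \ref{neck}, choose $\lambda\in(1,2)$, and then $R_1$, such that
\begin{equation}\label{choice}
\lambda^{p+1}T_1+\lambda-1<\lambda^{-p-1}T_1+c_0R_0^{1-p},\qquad\frac{2^pR_1^{1-p}}{p-1}<\lambda-1 .
\end{equation}
Note that the boundary of $\lambda^{\pm1}K_\zeta(\lambda^{\pm p}t)$ moves with speed $\lambda^{\pm1}(c_*k)^{-p}$.

\emph{Step 2: the initial surface.} We work with the metric $\ep^{-2}\bar g$ in dilated Fermi coordinates, and with the time $\ep^{p-1}t$, again denoted by $t$. This leaves \eqref{flow} unchanged. Below, a parameter $N$ is taken large. Then $\Omega_0$ is chosen, and finally $\ep$ is taken small.

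Choose a smooth $\chi\colon\R\to(-\frac14,\frac14)$, constant near $\pm\infty$ and with $\chi(0)=0$, such that $K_\zeta\subset\operatorname{int}\lambda K_{\chi(\zeta)}$ for $|\zeta|\le\frac14$. Put $t_0=\lambda^{-p-1}T_1$ and
\[
D_t=\{(z,y)\colon y\in\lambda K_{\chi(z/N)}(\lambda^pt)\},\qquad0\le t\le t_0 .
\]
The set $K=\{|z|\le N/4,\ y\in K_{z/N}\}$ is convex in the Euclidean sense, because the support function of $K_\zeta$ is affine in $\zeta$. It is invariant under $(z,y)\mapsto(-z,Oy)$, where $O$ is the rotation by $\pi/2$. Choose a smooth domain $\Omega_0$ with this symmetry and with positive Euclidean principal curvatures, such that
\[
K\subset\Omega_0,\qquad\bar\Omega_0\subset\operatorname{int}D_0 .
\]
For small $\ep$, the principal curvatures of $M_0=\partial\Omega_0$ with respect to $\bar g$ are at least a constant times $\ep^{-1}$. So they exceed $k_0$. Suppose that $T^*=\infty$.

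\emph{Step 3: the middle is slow.} As $N\to\infty$ and $\ep\to0$, the principal curvatures of $\partial D_t$ approach $(0,k)$ and its normal speed approaches $\lambda(c_*k)^{-p}$, both uniformly. Here $k$ is the curvature of the cross-section. Thus $\partial D_t$ is admissible and moves strictly faster than $F^{-p}$. Considering a first point of contact, we get $\Omega_{t_0}\subset D_{t_0}$.

For large $N$ we have $D_{t_0}\cap\{|z|\le ZR_0\}\subset\{|y|<2R_0\}$. Moreover $D_0\subset\{|y|<R_0\}$. So Lemma \ref{neck} applies with $\ell=\ep R_0$. In our units it provides a point $X$ with $z=0$, $|y|=3R_0$ and
\begin{equation}\label{slow}
\tau(X)\ge\lambda^{-p-1}T_1+c_0R_0^{1-p}.
\end{equation}

\emph{Step 4: another cross-section is fast.} Choose $\zeta_1$ with $|\zeta_1|<\frac14$ and $T(\zeta_1)<\lambda T_1$. Choose $t'<T(\zeta_1)$ such that $\lambda^{-1}K_{\zeta_1}(t')$ contains the disc of radius $2R_1$ around $0$. For $0\le t\le\lambda^pt'$ let
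\[
E_t=\Big\{(z,y)\colon y\in\lambda^{-1}K_{\zeta_1}\Big(\lambda^{-p}t-\frac{(z-N\zeta_1)^2}N\Big)\Big\},
\]
where $z$ ranges over the interval on which the time argument is non-negative. On this interval $|z-N\zeta_1|\le\sqrt{Nt'}$. Hence, for large $N$, the set $E_0$ and the two end discs of each $E_t$ lie in $\Omega_0$.

The first and second $z$-derivatives of the time argument are $O(N^{-1/2})$. As in Step 3, the lateral boundary of $E_t$ is therefore admissible for large $N$ and small $\ep$, and it moves strictly slower than $F^{-p}$. Thus $E_t\subset\Omega_t$.

Consequently, at time $\lambda^pt'\le\lambda^{p+1}T_1$ the solution encloses the ball of radius $R_1$ around $(N\zeta_1,0)$. In our units, spheres evolve by
\[
\dot\Theta=2^{-p}\big(\ep^{-1}\tanh(\ep\Theta)\big)^p .
\]
By the second inequality in \eqref{choice}, for small $\ep$ the radius grows from $R_1$ to $2N$ in a time less than $\lambda-1$. The ball of radius $2N$ contains $X$, so
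\[
\tau(X)\le\lambda^{p+1}T_1+\lambda-1 .
\]
This contradicts \eqref{slow} and \eqref{choice}.
\end{proof}

Theorems \ref{ex1} and \ref{ex2} give part (2), and the proof of Theorem \ref{main} is complete.

\end{document}
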